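\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{repeatstab}{Theorem \ref{thm:stab}}
\newtheorem*{repeatmain}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cW{{\mathcal W}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Counting and typical structure for $k$-Sperner families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the asymptotic counting problem for families of sets with a forbidden chain. A family $\cF\subseteq 2^{[n]}$ is $k$-Sperner if it contains no chain of $k+1$ sets. Counting $1$-Sperner families is Dedekind's problem, for which Korshunov found an asymptotic formula. For $k\ge2$ only the logarithm of the number of $k$-Sperner families was known asymptotically. We prove that for every fixed $k\ge 2$ this number is
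\[
(\kappa+o(1))\,2^{\Sigma(n,k)}\exp\big(T(\lceil \tfrac{n+k}2\rceil)+T(\lfloor \tfrac{n+k}2\rfloor+1)\big),
\]
where $\Sigma(n,k)$ is the sum of the $k$ largest binomial coefficients of order $n$, $T(d)=\binom nd(2^{-d}+d(n-d+4)2^{-2d-1})$, and $\kappa$ is $1$ if $n+k$ is odd and $2$ otherwise. We also show that almost every $k$-Sperner family lies in $k+2$ consecutive levels and has $\Theta(2^{n/2}/\sqrt n)$ members in the two outer ones.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Once the largest size $m$ of a structure with a forbidden substructure is known, one may ask how many such structures there are and what a typical one looks like. The subsets of an extremal example give the lower bound $2^m$, and the \textit{counting problem} is to decide how far this is from the truth. The oldest instance was posed by Dedekind \cite{D} in 1897, who asked for the number of antichains in $2^{[n]}$. Let us write $M=\binom n{\lfloor n/2\rfloor}$, which by Sperner's theorem is the size of a largest antichain. Kleitman \cite{Kl} proved that there are $2^{(1+o(1))M}$ antichains. The error term was improved by Kleitman and Markowsky \cite{KM}, and Kahn \cite{Kahn} later gave an entropy proof of their bound. The number itself, and not only its logarithm, was determined asymptotically by Korshunov. We quote the case of even $n$; the other case is similar.

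\begin{theorem}[Korshunov \cite{Ko}]
\label{thm:kor}
If $n$ is even, then the number of antichains in $2^{[n]}$ is
\[
(1+o(1))\,2^M\exp\left(\binom n{n/2-1}\left(2^{-n/2}+n^22^{-n-5}-n2^{-n-4}\right)\right).
\]
\end{theorem}

Sapozhenko \cite{Sa1,Sa2} found another proof by what is now called the graph container method, and Jenssen, Malekshahian and Park \cite{JMP} obtained much finer asymptotics by combining it with the cluster expansion.

A family is \textit{$k$-Sperner} if it contains no chain of $k+1$ sets. Erd\H os \cite{E} showed that the largest such family in $2^{[n]}$ has $\Sigma(n,k)$ members, where $\Sigma(n,k)$ is the sum of the $k$ largest binomial coefficients $\binom nj$. The extremal families are unions of $k$ middle levels. We denote their set by $\Sigma^*(n,k)$; it has one element if $n+k$ is odd and two if $n+k$ is even. Let $s(n,k)$ be the number of $k$-Sperner families in $2^{[n]}$. As each of them is a union of $k$ antichains, we have
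\begin{equation}
\label{eq:old}
2^{\Sigma(n,k)}\le s(n,k)\le s(n,1)^k .
\end{equation}
For fixed $k\ge2$ the two sides differ by a factor $2^{\Theta(M/n)}$, except when $k=2$ and $n$ is odd, where the factor is $2^{\Theta(2^{n/2}/\sqrt n)}$.

The counting problem for an arbitrary forbidden poset was raised by Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV}. For tree posets, which include chains, it was solved up to a factor $2^{o(M)}$ by Balogh, Garcia and Wigal \cite{BGW} and by Jiang, Longbrake, Spiro and Yepremyan \cite{JLSY}; see also the recent paper of Ai, Liu and Song \cite{ALS}. The related problem of finding the largest $k$-Sperner family in a random subfamily of $2^{[n]}$ is studied in \cite{BK,CM,Y}. As far as we know, no analogue of Theorem~\ref{thm:kor} has been available for any $k\ge2$.

In this paper we obtain such an analogue for every $k\ge2$. Throughout, $k\ge2$ is fixed, $n$ is large, and all implicit constants may depend on $k$. We put
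\[
p=\left\lceil \frac{n+k}2\right\rceil,\qquad q=\left\lfloor\frac{n+k}2\right\rfloor+1,\qquad\text{so that}\quad p+q=n+k+1 .
\]

Let us first see which families have to be counted. The union $\cW$ of the levels $p-k,\dots,p-1$ belongs to $\Sigma^*(n,k)$, and the two levels next to it are $p$ and $n-q$. Write $\Delta(G)$ and $\nabla(G)$ for the families of sets obtained from $G$ by removing and by adding one element, respectively. A set $G$ of size $p$ can be added to a subfamily of $\cW$ that misses $\Delta(G)$. To get the right asymptotics we need two more ways of leaving $\cW$. An \textit{upper defect} is a family of one of the following types:
\begin{enumerate}
\item[(1)] $\{G\}$ with $|G|=p$; its \textit{zone} is $\Delta(G)$;
\item[(2)] $\{G,G'\}$ with $|G|=|G'|=p$ and $|G\triangle G'|=2$; its zone is $\Delta(G)\cup\Delta(G')$;
\item[(3)] $\{G,H\}$ with $|G|=p$ and $H\in\Delta(G)$; its zone is $\Delta(G)\cup\Delta(H)$.
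\end{enumerate}
\textit{Lower defects} are defined in the same way with $n-q$ in place of $p$ and $\nabla$ in place of $\Delta$. Every zone is a subfamily of $\cW$. If the zone of a defect $\gamma$ has $j$ members, we write $z_\gamma=2^{-j}$. Two distinct defects \textit{conflict} if both have type 1 and their zones meet, or if at least one has type 2 or 3 and they have members whose symmetric difference has size at most $k+1$. The zones of non-conflicting defects are disjoint. We call $\cF$ \textit{standard} if it consists of the members of a conflict-free collection $\cD$ of defects and of a subfamily of $\cW$ that avoids their zones.

In a standard family, a member that lies in the zone of a defect belongs to that defect. Suppose such a family contains a chain of $k+1$ sets. This chain misses exactly one of the levels $n-q,\dots,p$. If it misses level $n-q$, then its top three sets $G\supset H\supset H'$ have sizes $p,p-1,p-2$. So $\{G,H\}\in\cD$ and $H'$ lies in its zone, which is impossible. The case when it misses level $p$ is symmetric. Otherwise the chain has sets of sizes $p$ and $n-q$ and, as $k\ge2$, also a set of size $p-1$ or $p-k$. Then one of its ends belongs to a defect of type 3, which conflicts with the defect of the other end. Thus standard families are $k$-Sperner. Moreover, $\cD$ can be read off from the members of $\cF\setminus\cW$ and the members of $\cF$ that differ from them in one element. This proves the following.

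\begin{prop}
\label{prop:constr}
Every standard family is $k$-Sperner. The number of standard families is $2^{\Sigma(n,k)}\sum_{\cD}\prod_{\gamma\in\cD}z_\gamma$, where $\cD$ runs over the conflict-free collections of defects.
\end{prop}

Our main result says that, up to taking complements of all sets, this construction accounts for almost all $k$-Sperner families. Let
\[
T(d)=\binom nd\left(2^{-d}+d(n-d+4)\,2^{-2d-1}\right).
\]

\begin{theorem}
\label{thm:main}
Let $k\ge2$ be fixed and let $n\to\infty$.

(a) We have $s(n,k)=(1+o(1))\,|\Sigma^*(n,k)|\,2^{\Sigma(n,k)}e^{T(p)+T(q)}$.

(b) For all but $o(s(n,k))$ of the $k$-Sperner families $\cF\subseteq2^{[n]}$, either $\cF$ or $\{[n]\setminus F:F\in\cF\}$ is standard and has $(1+o(1))\big(\binom np2^{-p}+\binom nq2^{-q}\big)$ members outside $\cW$.
\end{theorem}

Our use of shadows and isoperimetry parallels Patk\'os's work on butterfly supersaturation \cite{P}. He proves stability for $2$-Sperner families by splitting them into antichains and replacing their misplaced parts by shadows and shades, with the Kruskal--Katona theorem measuring the gain. He then uses an isoperimetric inequality to show that almost every set outside the extremal family pays nearly its full price, which in his problem is a number of butterflies. For us the price of a misplaced set is a factor $1/2$ for each set in its shadow. As the prices have to be summed over all families, we combine shadow estimates with Sapozhenko's containers.

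To move all $k$ antichains at once we work in the product poset $Q=2^{[n]}\times[k]$, a device used for $k$-Sperner families by Saks \cite{Saks}. The \textit{rank} of $(F,i)$ is $|F|+i-1$, and $Q_r$ is the set of elements of rank $r$. For $A\subseteq Q_r$ let $N(A)$ be the set of elements of $Q_{r-1}$ below some element of $A$, and let $[A]=\{a\in Q_r:N(a)\subseteq N(A)\}$. We call $A\subseteq Q_r$ \textit{admissible} if $2r>n+k$, or if $2r=n+k$ and $|[A]|\le|Q_r|/2$. The stability statement that we need is the following.

\begin{theorem}
\label{thm:stab}
There is a constant $c=c(k)>0$ such that every admissible set $A$ satisfies $|N(A)|-|[A]|\ge c|N(A)|/n$.
\end{theorem}

Section 2 contains the proof of Theorem~\ref{thm:stab} and a bound on $s(n,k)$ by a product of two sums over subsets of $Q$. In Section 3 we evaluate these sums and deduce Theorem~\ref{thm:main}. We close with open problems in Section 4. Logarithms are to base 2.

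\section{Stability of $k$-Sperner families}

This section has two parts. We first study shadows in $Q$ and prove Theorem~\ref{thm:stab}. Then we show how a $k$-Sperner family can be pushed towards the middle levels, and how many families are obtained in this way.

For $p\le r\le n+k-1$ let $\Gamma_r$ be the bipartite graph of the comparable pairs between $Q_r$ and $Q_{r-1}$. An edge is \textit{horizontal} if its ends have the same second coordinate, and \textit{vertical} if it joins $(F,i)$ to $(F,i-1)$. The vertices with second coordinate $i$ form \textit{layer} $i$. We will use two properties of $\Gamma_r$.
\begin{itemize}
\item[(G1)] The vertices of $Q_r$ have degree at least $r+1-k\ge n/2-k$, and those of $Q_{r-1}$ have degree at most $n-r+k\le r$. All degrees are at most $n+1$.
\item[(G2)] Two vertices have at most one common neighbour, since it must be their meet or their join.
\end{itemize}

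We need the Kruskal--Katona theorem in the following form. Here $\Delta(\cG)$ is the union of the families $\Delta(G)$ with $G\in\cG$.

\begin{theorem}[Lov\'asz \cite{L}]
\label{thm:lov}
If $\cG$ is a family of $m$-sets and $|\cG|=\binom xm$ for a real number $x\ge m$, then $|\Delta(\cG)|\ge\binom x{m-1}=\frac m{x-m+1}|\cG|$.
\end{theorem}

\begin{corollary}
\label{cor:lov}
(a) If $m\le 2n/3$ and $\cG$ has density $\alpha$ in $\binom{[n]}m$, then $\Delta(\cG)$ has density at least $\alpha+\alpha(1-\alpha)/(2n)$ in $\binom{[n]}{m-1}$.

(b) If $r\ge p$, $A\subseteq Q_r$ and $|A|\le n^4$, then $|N(A)|\ge n|A|/(18k)$.
\end{corollary}

\begin{proof}
(a) We may assume $\alpha>0$. With $x$ as in Theorem~\ref{thm:lov}, the density of $\Delta(\cG)$ is at least $\alpha\frac{n-m+1}{x-m+1}\ge\alpha(1+\frac{n-x}n)$. It remains to note that $\alpha=\prod_{j<m}(1-\frac{n-x}{n-j})\ge1-2(n-x)$.

(b) Some layer of $A$ is a family of at least $|A|/k$ sets of one size $m\ge n/3$. As $\binom{m+5}m>n^4$, Theorem~\ref{thm:lov} applies to it with $x\le m+5$.
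\end{proof}

The next lemma is a quantitative case of the product theorem for normalized matchings \cite{H,HK}. It matters for us that no edge gets a large weight.

\begin{lemma}
\label{lem:weights}
There are constants $L,c_0>0$ such that for $p\le r\le n+k-1$ the edges of $\Gamma_r$ can be given weights in $[0,L/n]$ with the following properties. The total weight at each vertex of $Q_r$ is $1$. The total weight at each vertex of $Q_{r-1}$ is at most $1$, and it is at most $1-c_0/n$ if $2r>n+k$.
\end{lemma}

\begin{proof}
If $r\ge n/2+k$, give weight $1/|F|$ to the horizontal edges at $(F,i)\in Q_r$ and weight $0$ to the vertical edges. A vertex $(G,i)\in Q_{r-1}$ has $|G|\ge n/2$, so it receives $\frac{n-|G|}{|G|+1}\le1-\frac1n$.

Now let $r<n/2+k$. The sizes of layer $i$ in $Q_r$ and in $Q_{r-1}$ are $x_i=\binom n{r+1-i}$ and $y_i=\binom n{r-i}$. Both are $(1+o(1))M$, and $y_i=x_{i+1}$ for $i<k$. The ratios $\rho_i=x_i/y_i=\frac{n-r+i}{r+1-i}$ increase with $i$ in steps of size $\Theta(1/n)$. Put $\theta=|Q_r|/|Q_{r-1}|$ and, for $0\le i\le k$,
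\[
f_i=\sum_{j\le i}(\theta y_j-x_j)=\frac1{|Q_{r-1}|}\sum_{j\le i<l}(\rho_l-\rho_j)y_jy_l .
\]
Then $f_0=f_k=0$ and $f_i=\Theta(M/n)$ for $0<i<k$. Spread the weight $f_i$ evenly over the vertical edges between layers $i+1$ and $i$, and spread the weight $x_i-f_{i-1}$ evenly over the horizontal edges in layer $i$. Every edge gets weight $O(1/n)$, every vertex of $Q_r$ gets $1$, and a vertex in layer $i$ of $Q_{r-1}$ gets $(x_i-f_{i-1}+f_i)/y_i=\theta$.

Finally, $|Q_{r-1}|-|Q_r|=\binom n{r-k}-\binom nr$. This is $0$ if $2r=n+k$. If $2r>n+k$, then $n-r+1\le r-k\le r-1$, so it is at least $\binom n{r-1}-\binom nr=\Omega(M/n)$.
\end{proof}

In particular, $|A|\le|[A]|\le|N(A)|$ for every $A\subseteq Q_r$ with $r\ge p$. We can now prove the stability theorem, which we restate.

\begin{repeatstab}
There is a constant $c=c(k)>0$ such that every admissible set $A$ satisfies $|N(A)|-|[A]|\ge c|N(A)|/n$.
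\end{repeatstab}

\begin{proof}
Replacing $A$ by $[A]$ does not change $N(A)$, so assume $A=[A]\subseteq Q_r$. If $2r>n+k$, then Lemma~\ref{lem:weights} gives $|A|\le(1-c_0/n)|N(A)|$.

Let $2r=n+k$, and keep the weights and the notation of the previous proof. Every vertex has total weight $1$, so $t=|N(A)|-|A|$ is the weight of the edges between $N(A)$ and $Q_r\setminus A$. Let $\alpha_i$ and $\beta_i$ be the densities of $A$ and of $N(A)$ in layer $i$. Then
\[
t=\sum_{i\le k}(\beta_i-\alpha_i)(x_i-f_{i-1})+\sum_{i<k}(\beta_i-\alpha_{i+1})f_i ,
\]
and all terms are non-negative. Corollary~\ref{cor:lov}(a) gives $\beta_i-\alpha_i\ge\alpha_i(1-\alpha_i)/(2n)$, and clearly $|\alpha_i-\alpha_{i+1}|\le(\beta_i-\alpha_i)+(\beta_i-\alpha_{i+1})$. Let $\alpha_+$ and $\alpha_-$ be the largest and the smallest $\alpha_i$. We obtain
\[
t=\Omega(M/n)\cdot\big(\alpha_+(1-\alpha_+)+\alpha_+-\alpha_-\big)\ge\Omega(M/n)\cdot\alpha_+(1-\alpha_-).
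\]
Admissibility gives $\alpha_-\le1/2$. Hence $t=\Omega(|A|/n)$, and the theorem follows as $|N(A)|=|A|+t$.
\end{proof}

We turn to $k$-Sperner families. For such a family $\cF$ and any $G\subseteq[n]$, let $u(G)$ be the largest number of sets in a chain of members of $\cF$ that all contain $G$. Define
\[
D(\cF)=\{(G,i)\in Q:i\le u(G)\}.
\]
This is a downset of $Q$, and its maximal elements are exactly the pairs $(F,u(F))$ with $F\in\cF$.

Call $A\subseteq Q_r$ \textit{supported} if for every $(G,i)\in A$ with $i\ge2$ there is a $(G',i-1)\in A$ with $G'\in\nabla(G)$. The set $D(\cF)\cap Q_r$ is always supported: if $G\subseteq F_1\subsetneq\dots\subsetneq F_i$, take $G'$ between $G$ and $F_2$. For a supported $A$, every element of $N(A)$ has a horizontal edge to $A$. Therefore, if $A=D(\cF)\cap Q_r$, then
\begin{equation}
\label{eq:above}
(G,i)\in N(A)\ \Longrightarrow\ \text{$\cF$ has a chain of $i$ sets that properly contain $G$.}
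\end{equation}

Let $Q_{\ge r}$ be the subposet formed by the elements of rank at least $r$. Let $s[a,b]$ be the number of $k$-Sperner families whose members have sizes between $a$ and $b$.

\begin{lemma}
\label{lem:push}
Let $a\le r-k$, let $U$ be a downset of $Q_{\ge r}$ and put $A=U\cap Q_r$. The number of $k$-Sperner families $\cF$ with $D(\cF)\cap Q_{\ge r}=U$ and with no member of size less than $a$ is at most $2^{-|N(A)|}s[a,r-1]$.
\end{lemma}

\begin{proof}
Let $\cR$ be the family of first coordinates of the elements of $N(A)$. It has $|N(A)|$ members, of sizes between $r-k$ and $r-1$. For $\cF$ as in the statement put $\cF^\circ=\{F\in\cF\setminus\cR:|F|<r\}$.

We claim that $(F,u(F))$ has rank at least $r$ for every $F\in\cF\setminus\cF^\circ$. This is clear if $|F|\ge r$. If $(F,i)\in N(A)$, then $|F|=r-i$ and $u(F)\ge i+1$ by \eqref{eq:above}. Thus $\cF\setminus\cF^\circ$ consists of those first coordinates of maximal elements of $U$ that lie in $\cR$ or have size at least $r$. Hence $\cF^\circ$ determines $\cF$.

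Next, $\cF^\circ\cup\cR'$ is $k$-Sperner for every $\cR'\subseteq\cR$. Indeed, take a chain in it that meets $\cR'$. Let $G$ be the smallest set of the chain in $\cR'$, with $(G,i)\in N(A)$. As $|G|=r-i$, at most $i$ sets of the chain contain $G$. The other sets of the chain belong to $\cF$ and lie below $G$, so by \eqref{eq:above} there are at most $k-i$ of them.

So $(\cF,\cR')\mapsto\cF^\circ\cup\cR'$ is an injection into the families counted by $s[a,r-1]$.
\end{proof}

For $A\subseteq Q_r$ let $\nu(A)$ be the number of downsets $U$ of $Q_{\ge r}$ with $U\cap Q_r=A$, and define
\[
w(A)=\nu(A)\,2^{-|N(A)|},\qquad Z_r=\sum_{\substack{A\subseteq Q_r\\ \text{supported, admissible}}}w(A).
\]

\begin{corollary}
\label{cor:product}
We have $s(n,k)\le|\Sigma^*(n,k)|\,2^{\Sigma(n,k)}Z_pZ_q$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:push}, the number of $k$-Sperner families for which $D(\cF)\cap Q_p$ is admissible is at most $s[0,p-1]Z_p$. Taking complements shows that $s[0,p-1]=s[q-k,n]$. All subsets of $Q_q$ are admissible, so the lemma also gives
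\[
s[q-k,n]\le s[q-k,q-1]\,Z_q=2^{\Sigma(n,k)}Z_q .
\]
If $n+k$ is odd, then all subsets of $Q_p$ are admissible too, and we are done.

Let $n+k=2p$. Write $\cF'=\{[n]\setminus F:F\in\cF\}$, $A=D(\cF)\cap Q_p$ and $A'=D(\cF')\cap Q_p$. It suffices to show that $A$ or $A'$ is admissible. The order-reversing involution $\iota(G,i)=([n]\setminus G,k+1-i)$ of $Q$ exchanges $Q_p$ and $Q_{p-1}$. If $(G,i)\in\iota(A')$, then $\cF$ has a chain of $k+1-i$ subsets of $G$, so $(G,i)\notin N(A)$ by \eqref{eq:above}. Thus $\Gamma_p$ has no edge between $A$ and $\iota(A')$. The sets $\iota(A')$ and $\iota([A'])$ have the same neighbours in $\Gamma_p$, so $\iota([A'])$ is disjoint from $N(A)$ as well. Therefore $|[A]|+|[A']|\le|N(A)|+|[A']|\le|Q_{p-1}|=|Q_p|$.
\end{proof}

\section{Proof of the main result}

By Corollary~\ref{cor:product} it remains to estimate $Z_p$ and $Z_q$ and to count the standard families. The main point is that large clusters of misplaced sets contribute almost nothing to $Z_r$. Theorem~\ref{thm:stab} bounds the price of one cluster, and the theorem below bounds the number of clusters.

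Join two elements of $Q_r$ if they have a common neighbour in $Q_{r-1}$. \textit{Connected} subsets of $Q_r$ (which are non-empty) and \textit{components} refer to this graph. We use two standard estimates. In a graph of maximum degree $d$, a vertex lies in at most $d^{2j}$ connected sets of size $j$. An $m$-element set has at most $(em/j)^j$ subsets of size at most $j$, if $0<j\le m$.

\begin{theorem}
\label{thm:cont}
Let $r\ge p$, $g>n^4$ and $t\ge0$. There is a collection $\cC$ of subsets of $Q_r$, each of size at most $g$, such that
\[
\sum_{S\in\cC}2^{|S|}\le2^{\,g-t/(64\log n)}
\]
and every connected admissible $A\subseteq Q_r$ with $|N(A)|=g$ and $|[A]|=g-t$ is contained in a member of $\cC$.
\end{theorem}

The proof is Sapozhenko's approximation argument \cite{Sa1}; see Galvin \cite{G} for an exposition. We give it in full because $\Gamma_r$ is not regular, and its degrees vary by enough to affect the usual counting of edges. The weights of Lemma~\ref{lem:weights} take the place of regularity.

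\begin{proof}
Let $A$ be as in the statement and write $B=N(A)$. By Theorem~\ref{thm:stab} we have $g=O(nt)$, and so $t=\Omega(n^3)$. Call the edges of $\Gamma_r$ between $B$ and $Q_r\setminus[A]$ \textit{boundary edges}. By (G1), their number is at most
\[
rg-(r+1-k)(g-t)\le kg+rt=O(nt).
\]

\medskip
\textsc{Step I.} \textit{A rough approximation of $B$.}

Call $y\in B$ \textit{heavy} if it has at least $n/(2L)$ neighbours in $[A]$. If $\omega_y\le1$ is the weight of the edges from $y$ to $[A]$, then $t=\sum_{y\in B}(1-\omega_y)$. So at most $2t$ vertices of $B$ are not heavy.

Put each vertex of $B$ into $T_0$ independently with probability $n^{-3/2}$. Let $B_0\subseteq B$ be the neighbourhood of the set of those vertices of $[A]$ that are adjacent to $T_0$. By (G1) and (G2), a heavy vertex has a common neighbour in $[A]$ with $\Omega(n^2)$ vertices of $B$. Hence it lies outside $B_0$ with probability $e^{-\Omega(\sqrt n)}$. By Markov's inequality we can fix $T_0$ so that $|B\setminus B_0|=O(t)$, and both $|T_0|$ and the number of boundary edges at $T_0$ are $O(t/\sqrt n)$.

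Among the vertices of $[A]$ with no neighbour in $B_0$, choose a maximal set $T_1$ with pairwise disjoint neighbourhoods. Then $|T_1|\le3|B\setminus B_0|/n=O(t/n)$. In $\Gamma_r$, every vertex of $[A]$ is within distance 3 of $T_0\cup T_1$, so every vertex of $B$ is within distance 4. The set $[A]\cup B$ contains $T_0\cup T_1$ and induces a connected subgraph of $\Gamma_r$. Thus $T_0\cup T_1$ is connected in the graph that joins vertices at distance at most 9. It follows that, as $A$ varies, there are $2^{O(n+t\log n/\sqrt n)}$ possibilities for $T_0$, $T_1$ and the set of boundary edges at $T_0$. These data determine $B_0$. They also determine the set $K$ of vertices within distance 6 of $T_0\cup T_1$, and $|K|\le n^7t$.

\medskip
\textsc{Step II.} \textit{A finer approximation.}

Start with $B_1=B_0$. While some $a\in[A]$ has more than $\sqrt n$ neighbours outside $B_1$, add $N(a)$ to $B_1$. This stops after $O(t/\sqrt n)$ rounds, with $B_1\subseteq B$.

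Let $S$ be the set of vertices of $Q_r$ with at most $\sqrt n$ neighbours outside $B_1$. Then $[A]\subseteq S$. Each vertex of $S\setminus[A]$ lies on at least $n/4$ boundary edges, so $|S\setminus[A]|=O(t)$. While some $y\in Q_{r-1}\setminus B$ has more than $\sqrt n$ neighbours in $S$, delete its neighbours from $S$. No vertex of $[A]$ is deleted, so this also stops after $O(t/\sqrt n)$ rounds. Let $B_2$ consist of $B_1$ and of all vertices with more than $\sqrt n$ neighbours in the final set $S$. Then $B_2\subseteq B$.

The vertices chosen in the two processes lie in $K$. Together with the data of Step I they determine $S$ and $B_2$. Hence there are $2^{O(n+t\log n/\sqrt n)}=2^{o(t/\log n)}$ possibilities for $(K,S,B_2)$.

An edge from $S$ to $Q_{r-1}\setminus B_2$ has an end in $B\setminus B_2$ or in $S\setminus[A]$. These sets have $O(t)$ vertices, each lying on at most $\sqrt n$ such edges. Summing the weights of the edges at $S$, we get
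\begin{equation}
\label{eq:tight}
|S|\le|B_2|+\frac Ln\cdot O(t\sqrt n)=|B_2|+O(t/\sqrt n).
\end{equation}

\medskip
\textsc{Step III.} \textit{The containers.}

Put $\delta=1/(32\log n)$. If $|S|\le g-\delta t$, we put $S$ into $\cC$. Otherwise \eqref{eq:tight} gives $|B\setminus B_2|\le2\delta t$. As $B\subseteq K$, there are then at most $(en^7/(2\delta))^{2\delta t}\le2^{t/2}$ possibilities for $B$ once $K$ and $B_2$ are given. The set $B$ determines $[A]$, and in this case we put $[A]$ into $\cC$. Altogether
\[
\sum_{S\in\cC}2^{|S|}\le2^{o(\delta t)}\left(2^{g-\delta t}+2^{t/2}\,2^{g-t}\right)\le2^{g-\delta t/2}.\qedhere
\]
\end{proof}

The factor $\nu(A)$ still has to be controlled. We first note that $w$ splits over components.

\begin{prop}
\label{prop:mult}
If $A\subseteq Q_r$ has components $A_1,\dots,A_m$, then $w(A)\le\prod_jw(A_j)$.
\end{prop}

\begin{proof}
The sets $N(A_j)$ are disjoint, so it is enough to prove $\nu(A)\le\prod_j\nu(A_j)$. For $x\in Q_{\ge r}$, the elements of $Q_r$ below $x$ form a connected set. Indeed, viewing them as integer vectors, we can pass from one to another by repeatedly moving a unit from a coordinate that is too large to one that is too small. So if $U$ is counted by $\nu(A)$, each element of $U$ lies above exactly one component. This partitions $U$ into downsets of $Q_{\ge r}$ counted by $\nu(A_1),\dots,\nu(A_m)$.
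\end{proof}

For $S\subseteq Q_r$ write $\psi(S)=\sum_{A\subseteq S}\nu(A)$.

\begin{lemma}
\label{lem:sum}
The following hold for $p\le r\le n+k-1$.

(a) $\psi(S)\le2^{(1+n^{-2})|S|}$ for every $S\subseteq Q_r$.

(b) If $y\in Q_{r-1}$ and $g\le n^4$, then the sum of $w(A)$ over the connected sets $A\subseteq Q_r$ with $y\in N(A)$ and $|N(A)|=g$ is at most $2^{-0.9g}$.

(c) The sum of $w(A)$ over the connected admissible sets $A\subseteq Q_r$ with $|N(A)|>n^4$ is at most $2^{-n^2}$.
\end{lemma}

\begin{proof}
We use downward induction on $r$. For $r=n+k-1$ we have $\psi(S)=2^{|S|}$. We show that (a) implies (b) and (c) for the same $r$, and that these imply (a) for $r-1$ if $r>p$.

In (b) we may assume $g\ge n/3$ by (G1). Each set $A$ in the sum has $|A|\le g\le n^4$, so $|A|\le18kg/n$ by Corollary~\ref{cor:lov}(b). It is connected and contains a neighbour of $y$, so there are $n^{O(g/n)}$ such sets. Each satisfies $\nu(A)\le\psi(A)\le4^{|A|}$. The sum is therefore at most $n^{O(g/n)}2^{-g}\le2^{-0.9g}$.

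For (c), fix $g=|N(A)|$ and $t=g-|[A]|$. By Theorem~\ref{thm:stab}, $cg/n\le t\le g$. By Theorem~\ref{thm:cont} and (a), the sets with these parameters contribute at most
\[
2^{-g}\sum_{S\in\cC}\psi(S)\le2^{\,g/n^2-t/(64\log n)}=2^{-\Omega(g/(n\log n))}.
\]
Summing over $t$ and over $g>n^4$ gives (c).

Finally, let $r>p$ and $S\subseteq Q_{r-1}$. A downset counted by $\psi(S)$ consists of a downset $U$ of $Q_{\ge r}$ and a set between $N(U\cap Q_r)$ and $S$. By Proposition~\ref{prop:mult},
\[
\psi(S)=2^{|S|}\sum_{A:\,N(A)\subseteq S}w(A)\le2^{|S|}\exp\Bigg(\sum_{y\in S}\ \sum_{\substack{A\text{ connected}\\ y\in N(A)}}w(A)\Bigg).
\]
All subsets of $Q_r$ are admissible. So by (b), (c) and (G1), each inner sum is at most $\sum_{g\ge n/3}2^{-0.9g}+2^{-n^2}\le2^{-n/4}$. This proves (a) for $r-1$.
\end{proof}

We can now evaluate the two sums. We use Janson's inequality \cite{AS} in this form: if a graph has $m$ edges and $m'$ pairs of adjacent edges, and its vertices are selected independently with probability $\pi$, then no edge is spanned with probability at most $\exp(-m\pi^2+m'\pi^3)$.

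\begin{corollary}
\label{cor:Z}
For $r\in\{p,q\}$ we have $Z_r\le e^{T(r)+o(1)}$.
\end{corollary}

\begin{proof}
Put $m=\binom nr$, $\lambda=2^{-r}$ and $d=r(n-r)$. Then $m\lambda^2=O(n^{-1/2})$, and $m\lambda^3$ is exponentially small in $n$. Let $J$ be the $d$-regular graph on $\binom{[n]}r$ in which two sets are adjacent if they differ in two elements.

The components of a supported admissible set are supported and admissible. We sort them by size. If $|A|\le2$, then $\nu(A)=1$, since every element of $Q_{r+1}$ has more than two neighbours in $Q_r$.

A supported singleton is of the form $\{(G,1)\}$ and has $w=\lambda$. The singleton components of a set give an independent set in $J$. Let $I$ be the sum of $\lambda^{|\cG|}$ over the independent sets $\cG$ of $J$. Janson's inequality with $\pi=\lambda/(1+\lambda)$ gives
\[
I\le(1+\lambda)^m\exp\left(-md\pi^2/2+md^2\pi^3\right)=\exp\left(m\lambda-md\lambda^2/2+o(1)\right).
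\]

A supported connected pair is either $\{(G,1),(G',1)\}$ with $GG'$ an edge of $J$, or $\{(G,1),(H,2)\}$ with $H\in\Delta(G)$. In both cases it has $2r-1$ neighbours. The sum of $w$ over these pairs is $(md/2+mr)\cdot2\lambda^2$.

If $|A|\ge3$, then $|N(A)|\ge3(n/2-k)-3\ge1.4n$ by (G1) and (G2). By Lemma~\ref{lem:sum} and $|Q_{r-1}|\le2^n$, the sum of $w$ over the connected admissible sets of size at least 3 is at most $2^n\sum_{g\ge1.4n}2^{-0.9g}+2^{-n^2}=o(1)$.

Proposition~\ref{prop:mult} now yields
\[
Z_r\le I\exp\left((md+2mr)\lambda^2+o(1)\right)\le\exp\left(m\lambda+m\lambda^2(d/2+2r)+o(1)\right),
\]
and the exponent is $T(r)+o(1)$.
\end{proof}

All ingredients of the main theorem are now in place.

\begin{repeatmain}
Let $k\ge2$ be fixed and let $n\to\infty$.

(a) We have $s(n,k)=(1+o(1))\,|\Sigma^*(n,k)|\,2^{\Sigma(n,k)}e^{T(p)+T(q)}$.

(b) For all but $o(s(n,k))$ of the $k$-Sperner families $\cF\subseteq2^{[n]}$, either $\cF$ or $\{[n]\setminus F:F\in\cF\}$ is standard and has $(1+o(1))\big(\binom np2^{-p}+\binom nq2^{-q}\big)$ members outside $\cW$.
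\end{repeatmain}

\begin{proof}[Proof of Theorem~\ref{thm:main} part (a)]
The upper bound follows from Corollaries~\ref{cor:product} and~\ref{cor:Z}.

For the lower bound, select each defect $\gamma$ independently with probability $\pi_\gamma=z_\gamma/(1+z_\gamma)$, and let $\cD$ be the resulting collection. By Proposition~\ref{prop:constr}, the number of standard families is
\begin{equation}
\label{eq:standard}
2^{\Sigma(n,k)}\prod_\gamma(1+z_\gamma)\cdot\mathbb P(\cD\text{ is conflict-free}).
\end{equation}
Let $r=p$ for upper defects and $r=q$ for lower defects. There are $\binom nr$ defects of type 1, with $z_\gamma=2^{-r}$. There are $\binom nr(r(n-r)/2+r)$ defects of types 2 and 3, with $z_\gamma=2^{1-2r}$. As $\sum z_\gamma^2=o(1)$, we get
\[
\prod_\gamma(1+z_\gamma)=\exp\Bigg(\sum_{r=p,q}\binom nr\left(2^{-r}+r(n-r+2)2^{-2r}\right)+o(1)\Bigg),
\]
where the sum has two terms even if $p=q$.

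Decreasing events are positively correlated by Harris's inequality \cite{AS}. So the probability in \eqref{eq:standard} is at least $\prod(1-\pi_\gamma\pi_{\gamma'})$, taken over the conflicting pairs. An upper and a lower defect of type 1 never conflict, because their zones lie in the distinct levels $p-1$ and $p-k$. On each side there are $\binom nr r(n-r)/2$ conflicting pairs of type 1. There are at most $2^nn^{O(1)}$ other conflicting pairs, and each has $\pi_\gamma\pi_{\gamma'}=O(2^{-3n/2})$. Hence
\begin{equation}
\label{eq:prob}
\mathbb P(\cD\text{ is conflict-free})\ge\exp\Bigg(-\sum_{r=p,q}\binom nr r(n-r)2^{-2r-1}-o(1)\Bigg).
\end{equation}
Thus there are at least $(1-o(1))2^{\Sigma(n,k)}e^{T(p)+T(q)}$ standard families. This finishes the proof if $n+k$ is odd.

If $n+k$ is even, we also count the families obtained from standard ones by complementing every set. In a standard family each $(p-1)$-set lies in at most two members of size $p$, so there are $O(M/n)$ such members. A family that is counted twice therefore lies in the levels $p-k,\dots,p$ and has $O(M/n)$ members in each of the two outer ones. There are at most $2^{(k-1+o(1))M}=o(2^{\Sigma(n,k)})$ such families.
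\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} part (b)]
The families counted in the lower bound make up a $1-o(1)$ fraction of all $k$-Sperner families. So it suffices to find the typical value of $|\cF\setminus\cW|$ for a uniformly random standard family $\cF$. Its collection of defects is distributed as $\cD$ conditioned on being conflict-free. By \eqref{eq:prob}, this condition has probability at least $e^{-O(n^{3/2})}$.

Put $\mu=\binom np2^{-p}+\binom nq2^{-q}=\Theta(2^{n/2}/\sqrt n)$. Before conditioning, the expected number of defects of type 1 is $(1+o(1))\mu$, and that of the other defects is $n^{O(1)}$. Fix $\varepsilon>0$. By Chernoff's bound, the probability that the first number differs from $\mu$ by more than $\varepsilon\mu$, or that the second exceeds $\varepsilon\mu$, is $e^{-\Omega(\mu)}$. It is therefore $o(1)$ after conditioning as well. A defect of type 1 contributes one set to $\cF\setminus\cW$, and any other defect contributes at most two, so (b) follows.
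\end{proof}

\section{Concluding remarks}

The formula of Theorem~\ref{thm:main} does not specialize to Theorem~\ref{thm:kor}, for two reasons. Defects of type 3 do not exist when $k=1$. Also, for $k=1$ an upper and a lower defect of type 1 exclude each other if they are comparable, while for $k\ge2$ they do not. The second fact explains why the product bound of Corollary~\ref{cor:product} loses only a factor $1+o(1)$.

Our proof treats fixed $k$ only. When $k$ grows quickly with $n$, the layers of $Q_r$ have very different sizes and the vertical edges in Lemma~\ref{lem:weights} can no longer all have small weight. We expect that the answer stays the same as long as $k$ is not too large.

\begin{conjecture}
Theorem~\ref{thm:main}(a) holds for every $k=k(n)\ge2$ with $k=o(n)$.
\end{conjecture}

It would be interesting to have results of similar precision for posets other than chains. The first candidate is the butterfly, formed by two elements below two others. For large $n$ its extremal families are those in $\Sigma^*(n,2)$ \cite{DKS}, and a stability theorem is available \cite{P}. Lemma~\ref{lem:push} does not carry over as it stands, because filling the family $\cR$ may create butterflies.

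\begin{conjecture}
Let $p$ and $q$ be defined with $k=2$. The number of butterfly-free families in $2^{[n]}$ is
\[
2^{\Sigma(n,2)}\exp\left((1+o(1))\left(\binom np2^{-p}+\binom nq2^{-q}\right)\right).
\]
\end{conjecture}

\end{document}
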